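\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,round}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Ex}{\mathrm{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\independent}{\mathrel{\perp\!\!\!\perp}}

\title{A short proof of existence and uniqueness for
conditionally specified stationary time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multivariate time series can be modeled by prescribing the distribution of
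each coordinate given all the others. Bhattacharya, Johannes and Subba Rao
introduced a class of such models, called CEStGM. Their main theorem states that
the prescribed conditionals belong to exactly one strictly stationary process
whenever the associated interaction kernel defines a compact operator. In this
article we give a short, self-contained proof. Uniqueness is obtained by
exchanging a long stretch of two independent solutions and comparing averages
over adjacent stretches. This argument uses only positivity of the kernel, and
it needs no spectral theory, Markov chain theory or ergodic theorem. The
positive eigenfunctions required for existence are constructed in a few lines,
so the Krein--Rutman theorem is not quoted either. The same exchange argument
gives the extension to higher order dependence, and it gives the process-wide
global Markov property without a Hilbert--Schmidt or mixing assumption.
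\end{abstract}

\section{Introduction}

Since \cite{besag}, a standard way of building a graphical model for mixed data
has been to choose an exponential family for each variable given the rest.
\cite{bjs}, henceforth BJS, carry this program over to multivariate time series.
They call the result a conditionally exponential stationary graphical model
({\it CEStGM}). As infinitely many conditionals are prescribed, it is not clear
that any stationary process has them, or that only one does. Their main result
(BJS, Theorem 2.3) asserts both, provided that the integral operator $T$ of a
positive {\it interaction kernel} $R$ is compact. It also expresses the joint
densities through positive eigenfunctions of $T$ and its adjoint.

The proof in BJS starts from a strong form of the Krein--Rutman theorem
\citep[Chapter V, Theorem 6.6]{schaefer}, which supplies the eigenfunctions and
a spectral gap. Existence then follows from Kolmogorov's theorem. Uniqueness is
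attributed to the uniqueness of the positive eigenfunctions, which is derived
from a power iteration estimate for non-self-adjoint operators (BJS, Remark 2.1
and Lemma 3.1). This shows that the construction yields only one process. It
leaves aside stationary processes which have the right conditionals but are not
assumed to have densities of the constructed form.

We give a simpler proof of the whole theorem, with uniqueness among all strictly
stationary processes. In Section \ref{sec:construction} we state the theorem and
the two lemmas on which it rests. In Section \ref{sec:markov} we use the second
lemma to obtain the global Markov property, and in Section \ref{sec:d} we deduce
the theorem for $d$ lags. The proofs for Section \ref{sec:model} are in the
supplementary material. The proof of the main theorem, including both lemmas,
takes up Sections \ref{pf:eigen}--\ref{pf:main}, about two pages.

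The central idea is the following. Take two independent stationary solutions and
exchange their values at times $1,\ldots,N$. The likelihood ratio of this
operation is a product of two positive factors, one for each end of the
interval. By stationarity, the distribution of each factor does not depend on
$N$. Hence an unlikely event stays unlikely after the exchange, uniformly in
$N$. Now in a stationary process, a given pattern occurs with nearly the same
frequency in two long adjacent intervals. After the exchange, the first of these
intervals is filled by one solution and the second by the other. So the two
solutions give every pattern the same probability.

\emph{Broader literature on one-dimensional Gibbs measures.}
Uniqueness results of this type are classical. For a strictly positive matrix on
a countable state space the result is due to \cite{kesten}. For general state
spaces, under irreducibility conditions, see \cite{papangelou} and
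\citet[Chapter 10]{georgii}. The route in the latter starts from conditional
distributions of whole intervals, shows that a stationary solution is a Markov
chain, and proves a convergence theorem for that chain. Our proof needs none of
these steps.

Its ingredients have well-known precursors. The closest in spirit is \cite{blp},
where a uniformly bounded boundary energy is shown to make Gibbs states mutually
absolutely continuous. Here the boundary energy may be unbounded, and
stationarity replaces the bound. Exchanging parts of two independent
configurations underlies disagreement percolation \citep{vandenberg} and cluster
swapping \citep{sheffield}. Changing one coordinate at a time goes back to
\cite{brook}, and our use of the parallelogram law is familiar from Hilbert
space proofs of the mean ergodic theorem. What we believe to be new is the short
argument that combines them (Lemma \ref{lem:exchange}). For existence we keep
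the transfer operator densities used by BJS. The eigenfunctions come from the
classical resolvent argument of the Krein--Rutman theory
\citep{kreinrutman,schaefer}, preceded by a comparison with a symmetric kernel.
Such comparisons are known for matrices \citep{schwenk}.

\subsection*{Preliminary groundwork}

For $a\in[p]=\{1,\ldots,p\}$, let $\cX^{(a)}\subseteq\mathbb R$ be a Borel set
with a nonzero sigma-finite measure $\mu_a$. Put $\cX=\prod_a\cX^{(a)}$ and
$\mu=\bigotimes_a\mu_a$. We write $\bX=\{X_t\}_{t\in\Z}$ for a process with
$X_t=(X_t^{(1)},\ldots,X_t^{(p)})\in\cX$, and $\cH_{(a,t)}$ for the
sigma-algebra generated by all its coordinates other than $X_t^{(a)}$. For
$A\subseteq[p]$, the components in $A$ form the process $\bX^A$, which generates
the sigma-algebra $\cF^A$. Uniqueness of a process means uniqueness of its
distribution.

Besides basic measure-theoretic probability, we use the following textbook facts
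about a bounded operator $T$ on a complex Hilbert space \citep{conway}. None of
them concerns positivity.
\begin{itemize}
\item[(F1)] The spectral radius $r(T)$, the largest modulus of a point of the
spectrum, equals $\lim_k\|T^k\|^{1/k}$. In particular $r(T^*)=r(T)$, and
$r(T)=\|T\|$ if $T$ is self-adjoint.
\item[(F2)] If $T$ is compact, then so is $T^*$, and every nonzero point of the
spectrum of $T$ is an eigenvalue.
\end{itemize}

\section{Conditionally specified stationary time series}\label{sec:model}

We first recall the model. Each component $a$ has a vector $\bs^{(a)}$ of
sufficient statistics. The $d$-Markov CEStGM specification prescribes the
conditional $\mu_a$-densities
\begin{equation}\label{eq:cestgm}
p(x_t^{(a)}\mid\cH_{(a,t)})\propto
\exp\Big(\bs^{(a)}(x_t^{(a)})^\top\Big[\theta^{(a)}
+\sum_{|\ell|\le d}\sum_{b\in[p]}\Phi_\ell^{(a,b)}\bs^{(b)}(x_{t+\ell}^{(b)})\Big]
+c^{(a)}(x_t^{(a)})\Big),
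\end{equation}
where $\Phi_0^{(a,a)}=0$ and the block matrices
$\Psi_\ell=(\Phi_\ell^{(a,b)})_{a,b}$ satisfy $\Psi_{-\ell}=\Psi_\ell^\top$.
Until Section \ref{sec:d} we take $d=1$. The basic model of BJS is a special
case with $\bs^{(a)}(x)=(s_a(x),x)^\top$. Stack the $\bs^{(a)}$ and the
$\theta^{(a)}$ into vectors $\bs$ and $\theta$. The interaction kernel is
$R(x,y)=G(x)^{1/2}H(x,y)G(y)^{1/2}$, where
\[
G(x)=\exp\Big(\theta^\top\bs(x)+\tfrac12\bs(x)^\top\Psi_0\bs(x)
+\sum_a c^{(a)}(x^{(a)})\Big),\qquad
H(x,y)=\exp\big(\bs(x)^\top\Psi_1\bs(y)\big).
\]
Collecting the terms that contain $x_t^{(a)}$ shows that \eqref{eq:cestgm} is
the same as
\begin{equation}\label{eq:spec}
p(x_t^{(a)}\mid\cH_{(a,t)})\propto R(x_{t-1},x_t)\,R(x_t,x_{t+1}).
\end{equation}
The exponential form is not needed in the proofs. From now on,
$R:\cX\times\cX\to(0,\infty)$ may be any measurable function.

\begin{defin}[$R$-specified process]
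A process is $R$-specified if, for every $(a,t)$, the right hand side of
\eqref{eq:spec} is almost surely $\mu_a$-integrable in $x_t^{(a)}$ and, once
normalized, is the conditional density of $X_t^{(a)}$ given $\cH_{(a,t)}$.
\end{defin}

\subsection{The construction and uniqueness of CEStGM}\label{sec:construction}

The integral operator of $R$ on $L^2(\cX,\mu)$ and its adjoint are
\[
Tf(y)=\int R(x,y)f(x)\,\mu(dx),\qquad T^*f(x)=\int R(x,y)f(y)\,\mu(dy).
\]
We need only the following part of the Krein--Rutman theory. It is proved in
Section \ref{pf:eigen}.

\begin{lemma}[Positive eigenfunctions]\label{lem:eigen}
If $T$ is compact, then $r=r(T)>0$, and there are a.e.\ positive
$v,w\in L^2(\cX,\mu)$ with $Tv=rv$, $T^*w=rw$ and $\langle v,w\rangle=1$.
\end{lemma}

We can now state the main theorem.

\begin{theorem}[BJS, Theorem 2.3]\label{thm:main}
If $T$ is compact, then there is exactly one strictly stationary $R$-specified
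process. For any $v,w$ as in Lemma \ref{lem:eigen}, any $n\ge1$ consecutive
values of this process have the $\mu^{\otimes n}$-density
\begin{equation}\label{eq:joint}
p_{[1:n]}(x_1,\ldots,x_n)=r^{-(n-1)}\,v(x_1)
\Big[\prod_{t=2}^nR(x_{t-1},x_t)\Big]w(x_n).
\end{equation}
In particular, each $X_t$ has density $vw$.
\end{theorem}

Existence holds because the two eigenvalue equations make the densities
\eqref{eq:joint} consistent. Uniqueness follows by applying the next lemma to
two independent solutions; see Section \ref{pf:main}. The lemma makes no
assumption on $T$. Its alternative (ii) is used only in Section
\ref{sec:markov}.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $\{(X_t,Y_t)\}_{t\in\Z}$ be a strictly stationary process in $\cX\times\cX$.
Suppose that for each $(a,t)$ one of the following holds.
\begin{itemize}
\item[(i)] Given all other coordinates of $\bX$ and $\bY$, the pair
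$(X_t^{(a)},Y_t^{(a)})$ has a $\mu_a\otimes\mu_a$-density proportional to
$R(x_{t-1},x_t)R(x_t,x_{t+1})\,R(y_{t-1},y_t)R(y_t,y_{t+1})$.
\item[(ii)] $X_t^{(a)}=Y_t^{(a)}$ almost surely.
\end{itemize}
Then $\bX$ and $\bY$ have the same distribution.
\end{lemma}

The proof, in Section \ref{pf:exchange}, follows the outline in the
introduction. The likelihood ratio for exchanging the two paths at times
$1,\ldots,N$ is $D_0D_N$, where
\begin{equation}\label{eq:D}
D_t=\frac{R(X_t,Y_{t+1})\,R(Y_t,X_{t+1})}{R(X_t,X_{t+1})\,R(Y_t,Y_{t+1})}.
\end{equation}
All we use about the $D_t$ is that they are positive and identically
distributed.

\begin{remark}[Uniqueness of the eigenfunctions]
In BJS this is an ingredient of the proof, whereas here it is a consequence. If
$\tilde v\in L^2(\cX,\mu)$ is a.e.\ positive and $T\tilde v=\lambda\tilde v$,
then pairing with $w$ gives $\lambda=r$. After scaling, $\tilde vw$ and $vw$ are
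both the density of $X_0$, so $\tilde v=v$ a.e. The same applies to $w$.
\end{remark}

\begin{example}[Gaussian AR(1)]
Let $0<|\phi|<1$ and $R(x,y)=\exp\{\phi xy-(1+\phi^2)(x^2+y^2)/4\}$. Then
\eqref{eq:spec} is the normal density with mean
$\phi(x_{t-1}+x_{t+1})/(1+\phi^2)$ and variance $1/(1+\phi^2)$, and the
stationary solution $\bX$ is the AR(1) process. The boundary energy
$-\log D_t=\phi(X_t-Y_t)(X_{t+1}-Y_{t+1})$ is unbounded. The process
$\{X_t+\phi^t\}$ is also $R$-specified, so uniqueness fails without
stationarity.
\end{example}

\subsection{Markov properties of CEStGM}\label{sec:markov}

The graph of the model has vertex set $[p]$, and $a\neq b$ are joined if
$\Phi_\ell^{(a,b)}\ne0$ for some $\ell$. Let $A,B,S$ be disjoint sets of
vertices such that every path from $A$ to $B$ meets $S$. Let $\alpha$ consist of
the vertices that can be reached from $A$ without meeting $S$, and put
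$\beta=[p]\setminus(\alpha\cup S)$. Then $A\subseteq\alpha$, $B\subseteq\beta$,
and no edge joins $\alpha$ to $\beta$. Hence
\begin{equation}\label{eq:factor}
R(x,y)=R_1(x^{\alpha\cup S},y^{\alpha\cup S})\,R_2(x^{S\cup\beta},y^{S\cup\beta})
\end{equation}
with positive measurable $R_1$ and $R_2$.

\begin{theorem}[Global Markov property]\label{thm:markov}
Suppose \eqref{eq:factor} holds for a partition $[p]=\alpha\cup S\cup\beta$.
Then a strictly stationary $R$-specified process satisfies
$\cF^\alpha\independent\cF^\beta\mid\cF^S$. In particular, CEStGM satisfies
$\cF^A\independent\cF^B\mid\cF^S$ whenever $S$ separates $A$ from $B$.
\end{theorem}

This contains Theorems 2.4 and 2.5 of BJS, which assume that $R$ is
Hilbert--Schmidt and are proved through $\beta$-mixing. Our proof, in Section
\ref{pf:markov}, redraws $\bX^\alpha$ from its conditional distribution given
$\bX^S$ alone. The new process has the required conditional independence by
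construction, and Lemma \ref{lem:exchange} shows that it is distributed as
$\bX$. The general principle that conditional uniqueness yields a global Markov
property is known from lattice systems \citep{follmer,goldstein}.

\section{The $d$-Markov specification}\label{sec:d}

For general $d$, group the observations into blocks
$\xi_t=(X_{(t-1)d+1},\ldots,X_{td})$, each with $pd$ scalar components. For
$x,y\in\cX^d$, the kernel of BJS is $R(x,y)=G_d(x)^{1/2}H_d(x,y)G_d(y)^{1/2}$,
where
\begin{align*}
G_d(x)&=\exp\Big(\sum_{1\le i<j\le d}\bs(x_i)^\top\Psi_{j-i}\bs(x_j)\Big)
\prod_{i=1}^dG(x_i),\\
H_d(x,y)&=\exp\Big(\sum_{1\le j\le i\le d}\bs(x_i)^\top\Psi_{d+j-i}\bs(y_j)\Big).
\end{align*}
An interaction of lag at most $d$ either lies within a block, and appears once
in $G_d$, or joins adjacent blocks, and appears once in $H_d$. Thus $\bX$
satisfies \eqref{eq:cestgm} if and only if $\{\xi_t\}$ is $R$-specified.

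The remaining issue is that stationarity of the blocks gives invariance only
under shifts by multiples of $d$. BJS (Section S5) resolve it by refactorizing
products of kernels. With uniqueness among all stationary solutions, no
calculation is needed.

\begin{theorem}[BJS, Theorems 4.1 and 4.2]
Suppose the operator of $R$ on $L^2(\cX^d,\mu^{\otimes d})$ is compact. Then
exactly one strictly stationary process satisfies \eqref{eq:cestgm}. Any $nd$
consecutive values, read as $n$ blocks, have density \eqref{eq:joint}, and the
global Markov property holds.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, exactly one process $\bX$ satisfies \eqref{eq:cestgm}
and has stationary blocks. The shifted process $\{X_{t+1}\}$ has both properties
too, so it is distributed as $\bX$. Hence $\bX$ is strictly stationary. Every
stationary solution has stationary blocks, which gives uniqueness. The other
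assertions are Theorems \ref{thm:main} and \ref{thm:markov} for the blocks, with
$\alpha,S,\beta$ replaced by $\alpha\times[d]$, $S\times[d]$, $\beta\times[d]$.
\end{proof}

\subsection*{Concluding remarks}

The two hypotheses of the CEStGM theorem have separate roles. Compactness is
used once, to produce a pair of positive eigenfunctions and hence a stationary
solution. Positivity of the kernel alone makes a stationary solution unique and
gives it the Markov properties of its graph. Our argument yields no rates. It
does not replace the spectral gap estimates with which BJS prove geometric
mixing and control the error of their sampler.

\begin{thebibliography}{99}

\bibitem[Besag(1974)]{besag}
J.~Besag. Spatial interaction and the statistical analysis of lattice systems.
\emph{J. Roy. Statist. Soc. Ser. B}, 36:192--236, 1974.

\bibitem[Bhattacharya et~al.(2025)]{bjs}
A.~Bhattacharya, J.~Johannes and S.~Subba Rao. Conditionally specified graphical
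modeling of stationary multivariate time series. arXiv:2508.13572, 2025.

\bibitem[Bricmont et~al.(1979)]{blp}
J.~Bricmont, J.~L. Lebowitz and C.-E. Pfister. On the equivalence of boundary
conditions. \emph{J. Stat. Phys.}, 21:573--582, 1979.

\bibitem[Brook(1964)]{brook}
D.~Brook. On the distinction between the conditional probability and the joint
probability approaches in the specification of nearest-neighbour systems.
\emph{Biometrika}, 51:481--483, 1964.

\bibitem[Conway(1990)]{conway}
J.~B. Conway. \emph{A Course in Functional Analysis}. Springer, second edition,
1990.

\bibitem[F\"ollmer(1980)]{follmer}
H.~F\"ollmer. On the global Markov property. In L.~Streit, editor,
\emph{Quantum Fields -- Algebras, Processes}. Springer, 1980.

\bibitem[Georgii(2011)]{georgii}
H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, second
edition, 2011.

\bibitem[Goldstein(1980)]{goldstein}
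S.~Goldstein. Remarks on the global Markov property. \emph{Comm. Math. Phys.},
74:223--234, 1980.

\bibitem[Kesten(1976)]{kesten}
H.~Kesten. Existence and uniqueness of countable one-dimensional Markov random
fields. \emph{Ann. Probab.}, 4:557--569, 1976.

\bibitem[Krein and Rutman(1948)]{kreinrutman}
M.~G. Krein and M.~A. Rutman. Linear operators leaving invariant a cone in a
Banach space. \emph{Uspekhi Mat. Nauk}, 3(1):3--95, 1948.

\bibitem[Papangelou(1984)]{papangelou}
F.~Papangelou. On the absence of phase transition in one-dimensional random
fields. I. Sufficient conditions. \emph{Z. Wahrsch. Verw. Gebiete}, 67, 1984.

\bibitem[Schaefer(1974)]{schaefer}
H.~H. Schaefer. \emph{Banach Lattices and Positive Operators}. Springer, 1974.

\bibitem[Schwenk(1986)]{schwenk}
A.~J. Schwenk. Tight bounds on the spectral radius of asymmetric nonnegative
matrices. \emph{Linear Algebra Appl.}, 75:257--265, 1986.

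\bibitem[Sheffield(2005)]{sheffield}
S.~Sheffield. Random surfaces. \emph{Ast\'erisque}, 304, 2005.
arXiv:math/0304049.

\bibitem[van den Berg(1993)]{vandenberg}
J.~van den Berg. A uniqueness condition for Gibbs measures, with application to
the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.},
152:161--166, 1993.

\end{thebibliography}

\newpage
\section*{Supplementary Material}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand*{\theHsection}{S\arabic{section}}
\renewcommand*{\theHequation}{S.\arabic{equation}}

Sections \ref{pf:eigen} and \ref{pf:exchange} prove the two lemmas, which are
independent of each other. Section \ref{pf:main} deduces the main theorem, and
Section \ref{pf:markov} proves the global Markov property.

\section{Proof of Lemma \ref{lem:eigen}}\label{pf:eigen}

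Let $T_0$ be the integral operator with the symmetric positive kernel
$\min\{R(x,y),R(y,x)\}$. We have $|T_0^kf|\le T^k|f|$ for all $f$ and $k$. Thus
$T_0$ is bounded, self-adjoint and nonzero, and (F1) gives
$r\ge r(T_0)=\|T_0\|>0$.

By (F2), $Tf=\lambda f$ for some $f$ with $\|f\|=1$ and some $\lambda$ with
$|\lambda|=r$. Then $g=|f|$ satisfies $Tg\ge rg$, and so $T^kg\ge r^kg$. For
$0<\rho<1$, the series
\[
u_\rho=\sum_{k\ge0}(\rho/r)^kT^kg
\]
converges in $L^2$ by (F1). It satisfies $u_\rho\ge g/(1-\rho)$ and
$u_\rho-(\rho/r)Tu_\rho=g$. Therefore the nonnegative unit vector
$v_\rho=u_\rho/\|u_\rho\|$ satisfies
\[
\|v_\rho-(\rho/r)Tv_\rho\|\le1-\rho.
\]
By compactness, $Tv_\rho$ converges along some sequence $\rho\uparrow1$. By the
last display, so does $v_\rho$. Its limit $v$ has $v\ge0$, $\|v\|=1$ and
$Tv=rv$. Since $R>0$, we get $v=Tv/r>0$ a.e. The same argument for $T^*$ gives
$w$, which we scale so that $\langle v,w\rangle=1$. \qed

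\section{Proof of Lemma \ref{lem:exchange}}\label{pf:exchange}

Inside expectations, functions of a pair of paths $(\bx,\by)$ are evaluated at
$(\bX,\bY)$.

\medskip
\noindent{\bf Step 1: exchanging an interval.} Fix $N\ge1$ and put
\[
W(\bx,\by)=\prod_{t=0}^NR(x_t,x_{t+1})R(y_t,y_{t+1}).
\]
Let $\tau$ be the map that exchanges one coordinate $x_t^{(a)}$ with
$y_t^{(a)}$, where $1\le t\le N$. We claim that
\begin{equation}\label{eq:invariance}
\Ex[F/W]=\Ex[(F\circ\tau)/W]\qquad\text{for all measurable }F\ge0,
\end{equation}
with infinite values allowed. In case (ii) this is trivial. In case (i), the
conditional density of $(X_t^{(a)},Y_t^{(a)})$ is $\kappa W$, where $\kappa$
depends only on the other coordinates. The conditional expectation of $F/W$ is
therefore
\[
\kappa\iint F\;\mu_a(dx_t^{(a)})\,\mu_a(dy_t^{(a)}).
\]
By Tonelli's theorem this is unchanged when $F$ is replaced by $F\circ\tau$,
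which proves the claim.

As \eqref{eq:invariance} holds for all $F$, it extends to compositions of such
maps. In particular it holds for the map $\tau_N$ that exchanges
$(x_1,\ldots,x_N)$ with $(y_1,\ldots,y_N)$. This map changes only the factors
$t=0$ and $t=N$ of $W$, so $(W\circ\tau_N)/W=D_0D_N$ with $D_t$ as in
\eqref{eq:D}. Replacing $F$ by $FW$ gives
\begin{equation}\label{eq:swap}
\Ex[F]=\Ex[(F\circ\tau_N)\,D_0D_N].
\end{equation}

\noindent{\bf Step 2: adjacent averages are close.} Fix $k\ge1$ and a measurable
set $C\subseteq\cX^k$. Let $I_j(\bx)$ be the indicator of
$(x_{jk+1},\ldots,x_{jk+k})\in C$, and put
\[
U_n=\frac1n\sum_{j=0}^{n-1}I_j,\qquad V_n=\frac1n\sum_{j=n}^{2n-1}I_j.
\]
By stationarity, $U_n(\bX)$ and $V_n(\bX)$ have the same second moment
$m_n\in[0,1]$. Since $U_n+V_n=2U_{2n}$, the parallelogram law gives
\[
\Ex\big[(U_n(\bX)-V_n(\bX))^2\big]=4(m_n-m_{2n}).
\]
The sum of the right hand side over $n=1,2,4,\ldots$ telescopes and is at most
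$4$. Hence $\varepsilon_n=\Ex|U_n(\bX)-V_n(\bX)|$ tends to zero along the powers
of two.

\medskip
\noindent{\bf Step 3: comparing the two processes.} Take $N=nk$ and
$F(\bx,\by)=|U_n(\bx)-V_n(\bx)|$. The average $U_n$ uses only the times
$1,\ldots,N$, and $V_n$ uses only later times. Thus
$F\circ\tau_N=|U_n(\by)-V_n(\bx)|\le1$. For $\delta>0$, split according to
whether $D_0$ and $D_N$ are both at least $\delta$:
\begin{align*}
\big|P\{(Y_1,\ldots,Y_k)\in C\}&-P\{(X_1,\ldots,X_k)\in C\}\big|
=\big|\Ex[U_n(\bY)-V_n(\bX)]\big|\le\Ex[F\circ\tau_N]\\
&\le\delta^{-2}\,\Ex[(F\circ\tau_N)D_0D_N]+P(D_0<\delta)+P(D_N<\delta)\\
&=\delta^{-2}\varepsilon_n+2P(D_0<\delta).
\end{align*}
The last line uses \eqref{eq:swap} and stationarity. Let $n\to\infty$ along the
powers of two, and then let $\delta\downarrow0$. Since $D_0>0$, the left hand
side is zero. As $k$ and $C$ are arbitrary and both processes are stationary,
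they have the same distribution. \qed

\section{Proof of Theorem \ref{thm:main}}\label{pf:main}

\noindent{\bf Existence.} Take any $v,w$ as in Lemma \ref{lem:eigen}. Since
$Tv=rv$, integrating $p_{[1:n]}$ over its first variable gives $p_{[1:n-1]}$ in
the remaining variables. Since $T^*w=rw$, so does integrating over its last
variable. Also $\int p_{[1:1]}\,d\mu=\langle v,w\rangle=1$. Assigning
$p_{[1:n]}$ to every interval of $n$ integers therefore gives a consistent,
shift invariant family of probability distributions. Kolmogorov's extension
theorem yields a strictly stationary process $\bX$ with the densities
\eqref{eq:joint}.

Fix $(a,t)$ and $n>|t|$. In the density of $(X_{-n},\ldots,X_n)$, the variable
$x_t^{(a)}$ occurs only in $R(x_{t-1},x_t)R(x_t,x_{t+1})$. So \eqref{eq:spec} is
the conditional density of $X_t^{(a)}$ given the other coordinates of
$(X_{-n},\ldots,X_n)$. This density does not depend on $n$, and the conditioning
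sigma-algebras increase to $\cH_{(a,t)}$. By the monotone class theorem, it is
also the conditional density given $\cH_{(a,t)}$. Thus $\bX$ is $R$-specified.

\medskip
\noindent{\bf Uniqueness.} Let $\bY$ be any strictly stationary $R$-specified
process, realized independently of $\bX$. The pair is strictly stationary. By
independence, the conditional density of $(X_t^{(a)},Y_t^{(a)})$ given all other
coordinates is the product of the two densities \eqref{eq:spec}. So condition
(i) of Lemma \ref{lem:exchange} holds for every $(a,t)$, and $\bY$ is
distributed as $\bX$. \qed

\section{Proof of Theorem \ref{thm:markov}}\label{pf:markov}

Let $\bX$ be the given process. Put $\bY^{S\cup\beta}=\bX^{S\cup\beta}$ and,
given $\bX$, draw $\bY^\alpha$ from a regular conditional distribution of
$\bX^\alpha$ given $\bX^S$. Then $\bY^{\alpha\cup S}$ is distributed as
$\bX^{\alpha\cup S}$, and it is conditionally independent of $\bX$ given
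$\cF^S$. In particular $\bY^\alpha\independent\bY^\beta\mid\bY^S$. It therefore
suffices to show that $\bY$ is distributed as $\bX$, and we check the hypotheses
of Lemma \ref{lem:exchange}.

The joint distribution is determined by
\[
\Ex[f(\bX)g(\bY^\alpha)]=\Ex\big[f(\bX)\,\Ex\{g(\bX^\alpha)\mid\cF^S\}\big]
\]
for bounded measurable $f$ and $g$. The time shift preserves both the
distribution of $\bX$ and the sigma-algebra $\cF^S$. So the right hand side is
unchanged when $f$ and $g$ are both shifted, and the pair $(\bX,\bY)$ is
strictly stationary.

For $a\notin\alpha$, condition (ii) holds. Fix $a\in\alpha$ and $t\in\Z$. Write
$\cH=\cH_{(a,t)}$, and let $\mathcal K$ be generated by the coordinates of
$\bY^{\alpha\cup S}$ other than $Y_t^{(a)}$. Both contain $\cF^S$, and
$\cH\vee\mathcal K$ is the conditioning sigma-algebra in (i). For bounded
$f=f(X_t^{(a)})$ and $g=g(Y_t^{(a)})$ we have
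\begin{equation}\label{eq:product}
\Ex[fg\mid\cH\vee\mathcal K]=\Ex[f\mid\cH]\;\Ex[g\mid\mathcal K].
\end{equation}
Indeed, multiply either side by $hk$, with $h$ and $k$ bounded and measurable
for $\cH$ and $\mathcal K$ respectively. By conditional independence given
$\cF^S$, both products have expectation
$\Ex\big[\Ex(fh\mid\cF^S)\,\Ex(gk\mid\cF^S)\big]$.

The conditional density of $X_t^{(a)}$ given $\cH$ is \eqref{eq:spec}. Since
$a\in\alpha$, the factors $R_2$ from \eqref{eq:factor} cancel on normalization,
so this density involves only components in $\alpha\cup S$. By the tower
property, it is also the conditional density given the other coordinates of
$\bX^{\alpha\cup S}$. As $\bY^{\alpha\cup S}$ has the same distribution, the
conditional density of $Y_t^{(a)}$ given $\mathcal K$ is proportional to
$R(y_{t-1},y_t)R(y_t,y_{t+1})$. Together with \eqref{eq:product}, this is
condition (i). \qed

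\end{document}
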